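\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\intr}{\operatorname{int}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[$L^p$--$L^q$ norms of the NSAHO semigroup]{The $L^p$--$L^q$ norms of the non-self-adjoint harmonic oscillator semigroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the non-self-adjoint harmonic oscillator semigroup, at complex times, as a map from $L^p(\R^n)$ to $L^q(\R^n)$. The emphasis is on $q<p$, where Lieb's theorem on Gaussian maximizers does not cover general complex kernels. We give an exact formula for the norm when $p\le q$ or $q\le 2\le p$. For all other exponents, the same formula holds outside an explicit set of times. On that set it fails in high dimension, and we find the norm up to a factor polynomial in $n$. We also determine all exponents $1<p,q<\infty$ and all dimensions in which Gaussian functions compute the norm of every nondegenerate complex Gaussian kernel.
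\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the non-self-adjoint harmonic oscillator, or Davies operator,
\[
	Q_\theta=-e^{-i\theta}\Delta+e^{i\theta}|x|^2,\qquad x\in\R^n,\quad |\theta|<\pi/2;
\]
see \cite[Section 14.5]{Davies} for background. When $\Re t>0$, put $\phi=\arg\tanh t$. Among these times, $e^{-tQ_\theta}$ is bounded on $L^2$ exactly on
\[
	\Omega_\theta=\{t\in\C \::\: \Re t>0,\ |\theta|+|\phi|\le\pi/2\},
\]
and Viola \cite[Theorem 1.1]{Viola16}, building on \cite{AV}, proved that for $n=1$ and $t\in\Omega_\theta$,
\begin{equation}\label{eq_Viola}
	\|e^{-tQ_\theta}\|_{2\to2}=\left(\sqrt{1+A}+\sqrt A\right)^{-1/2},\quad A=\tfrac12|\sinh 2t|^2(\cos2\theta+\cos2\phi).
\end{equation}
Here and below $\|\cdot\|_{p\to q}$ is the operator norm from $L^p(\R^n)$ to $L^q(\R^n)$.

The $L^2$ theory was extended to degree-two Hamiltonians in any dimension in \cite{Viola17}, and White \cite{White} proved upper and lower $L^p$--$L^q$ bounds for quadratic semigroups when $p\le q$. For $1<p\le q<\infty$, the exact norm can be reached through complex hypercontractivity \cite{Weissler,Epperson,Janson}, or through Lieb's theorem \cite{Lieb} that a Gaussian kernel need only be tested on Gaussian functions. For $q<p$, Lieb's results require a special kernel: a real one or, for some exponents, one with purely imaginary cross term. The kernel of $e^{-tQ_\theta}$ is in general of neither kind, and we know of no earlier determination of its norm in this range.

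Our aim is to treat all $1\le p,q\le\infty$. We write
\[
	u=\frac1p,\qquad v=1-\frac1q,\qquad \delta=1-u-v=\frac1q-\frac1p,
\]
and, for $t\in\Omega_\theta$,
\[
	\alpha=\Re(e^{i\theta}\coth2t),\qquad \beta=\beta_1+i\beta_2=\frac{e^{i\theta}}{\alpha\sinh2t}.
\]
Then $\alpha>0$ and $|\beta_1|\le1$, with $|\beta_1|<1$ exactly on $\intr\Omega_\theta$ (example \ref{ex_kernel}). In the latter case the equation
\begin{equation}\label{eq_Z}
	Z(Z-1)=\beta^2(s-u)(s-v),\qquad s=\Re Z,
\end{equation}
has a solution $Z\in\C$ of largest real part, unique up to conjugation (lemma \ref{lem_root}). Using this solution and the convention $0^0=1$, define
\begin{equation}\label{eq_Gamma}
	\Gamma=\left(\left(\frac{2\pi}{\alpha}\right)^{\delta}\frac{|\beta|}{|Z|}\,(s-u)^{1-u}(s-v)^{1-v}\right)^{1/2}.
\end{equation}

\begin{theorem}\label{thm_norm}
Let $|\theta|<\pi/2$, $n\ge1$, and $1\le p,q\le\infty$. If $t\in\intr\Omega_\theta$ and either $p\le q$ or $q\le2\le p$, then
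\begin{equation}\label{eq_norm}
	\|e^{-tQ_\theta}\|_{p\to q}=\Gamma^n.
\end{equation}
When moreover $p>1$ and $q<\infty$, the norm is attained on
\[
	\exp\left(-\frac12\left(\frac{\alpha Z}{s-u}-e^{i\theta}\coth2t\right)|x|^2\right).
\]

If $t\in\Omega_\theta\backslash\intr\Omega_\theta$, then $e^{-tQ_\theta}$ is bounded from $L^p$ to $L^q$ if and only if $p\le q$. Its norm is then the limit of $\Gamma^n$ when $\beta$ is replaced by $\lambda\beta$ and $\lambda\to1^-$.
\end{theorem}

The case $p=q=2$ is \eqref{eq_Viola}; see remark \ref{rem_L2}. For $p\le q$ the theorem only makes the known theory explicit. The new results begin with $q<p$.

The exponents left out are $2<q<p\le\infty$ and $1\le q<p<2$. The kernel is symmetric, so the two ranges are exchanged by duality, and we state the result for the first. Put
\[
	m=1-\frac2q,\qquad \psi=\arg\beta,\qquad S=|\sin\psi|,\qquad D=\sqrt{m^2-\cos^2\psi}.
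\]
We call $t\in\intr\Omega_\theta$ \emph{exceptional} if
\begin{equation}\label{eq_exceptional}
	|\cos\psi|<m\quad\text{and}\quad \frac{m(mS+D)}{2D}<\frac{\delta\beta_1^2}{1-\beta_1^2}.
\end{equation}

\begin{theorem}\label{thm_transition}
Let $2<q<p\le\infty$ and $t\in\intr\Omega_\theta$. Formula \eqref{eq_norm} holds for every $n\ge 1$ if and only if $t$ is not exceptional. If $t$ is exceptional, let
\[
	\Lambda=\left(\left(\frac{2\pi\delta}{\alpha(1-\beta_1^2)}\right)^{\delta}\frac{|\beta|}{|\beta_1|^{2v}}\,\frac{(mS+D)^{v}(mS-D)^{1-v}}{S+D}\right)^{1/2}.
\]
Then $\Lambda>\Gamma$, and there is $c_q>0$, depending only on $q$, such that
\begin{equation}\label{eq_two_sided}
	c_q\,n^{-2}\Lambda^n\le\|e^{-tQ_\theta}\|_{p\to q}\le\Lambda^n,\qquad \forall n\ge1.
\end{equation}
\end{theorem}

For real $t>0$ we have $\psi=\theta$ and $\beta_1=1/\cosh2t$. So no real time is exceptional if $\cos\theta\ge m$, and otherwise the exceptional real times are those with
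\[
	\sinh^22t<\frac{2\delta D}{m(mS+D)}.
\]
The two theorems give $\lim_{n\to\infty}\|e^{-tQ_\theta}\|_{p\to q}^{1/n}$ for all exponents and all $t\in\Omega_\theta$. We do not obtain the exact norm at an exceptional time in a fixed dimension.

It is natural to ask next how far Lieb's theorem itself extends. By a \emph{nondegenerate Gaussian kernel} we mean $K(x,y)=e^{-\mathcal Q(x,y)}$, where $\mathcal Q$ is a complex quadratic form on $\R^n\times\R^n$ with positive definite real part. By a \emph{Gaussian} we mean an integrable exponential of a complex polynomial of degree two. We use the same letter for a kernel and its integral operator.

\begin{theorem}\label{thm_Lieb}
Let $1<p,q<\infty$ and $n\ge1$. The identity
\begin{equation}\label{eq_Lieb}
	\|K\|_{p\to q}=\sup_{f\text{ Gaussian}}\frac{\|Kf\|_q}{\|f\|_p}
\end{equation}
holds for every nondegenerate Gaussian kernel if and only if either $p\le q$, or else $n=1$ and $q\le2\le p$.

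If $n=1$, $2<q<p$, and $|\tan\theta|>\pi/\log(q-1)$, then \eqref{eq_Lieb} fails for $K=e^{-tQ_\theta}$ for all sufficiently small $t>0$.
\end{theorem}

The sufficiency of $p\le q$ is Lieb's result; the other assertions are proved here.

Our starting point, taken from Weissler \cite{Weissler} and Epperson \cite{Epperson}, is to rewrite a Gaussian kernel as a Mehler transform on Gauss space. Each solution of \eqref{eq_Z} with $s>\max(u,v)$ gives such a rewriting, and for the largest one the transform is a contraction on $L^2$. At exceptional times we factor the semigroup through $L^q$ with a weight, in the manner of Maurey \cite{Maurey}, and show by a random-coding argument that the factorization is nearly optimal. Aubrun and M\"uller-Hermes \cite{AMH} obtained a limit formula of the same general kind, with a factorization norm as the growth rate of tensor powers, for injective and projective tensor norms.

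Section \ref{sec_tools} collects what we need about Gaussian kernels and Mehler transforms. Theorem \ref{thm_norm} is proved in section \ref{sec_NSAHO} and theorem \ref{thm_transition} in section \ref{sec_transition}. In section \ref{sec_general} we turn to general kernels and prove theorem \ref{thm_Lieb}.

\section{Gaussian kernels, Mehler transforms, and their norms}\label{sec_tools}

Multiplying a kernel by unimodular functions of $x$ and of $y$ leaves its norm unchanged. For $c_1,c_2>0$,
\begin{equation}\label{eq_scaling}
	\|K(c_1x,c_2y)\|_{p\to q}=c_1^{n(v-1)}c_2^{n(u-1)}\|K\|_{p\to q}.
\end{equation}
These operations reduce our problem to the kernels
\[
	G_\beta(x,y)=\exp\left(-\tfrac12|x|^2-\tfrac12|y|^2+\beta\,x\cdot y\right),\qquad \beta\in\C,\quad|\beta_1|\le1.
\]
If $|\beta_1|<1$, the kernel is a Schwartz function, so $G_\beta$ is bounded for all $p,q$. If $|\beta_1|=1$, then $|G_\beta|=e^{-|x-\beta_1y|^2/2}$, so $G_\beta$ is bounded for $p\le q$ by Young's inequality.

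\begin{example}\label{ex_kernel}
Let $t\in\Omega_\theta$, $a=e^{i\theta}\coth2t$, and $b=e^{i\theta}/\sinh2t$. Mehler's formula for the kernel of $e^{-tQ_\theta}$ is
\begin{equation}\label{eq_kernel}
	\left(\frac b{2\pi}\right)^{n/2}\exp\left(-\frac a2(|x|^2+|y|^2)+b\,x\cdot y\right),
\end{equation}
and this defines $e^{-tQ_\theta}$ on every $L^p$. Since $a\mp b=e^{i\theta}(\tanh t)^{\pm1}$,
\[
	\alpha\mp\Re b=|\tanh t|^{\pm1}\cos(\theta\pm\phi).
\]
Both numbers are nonnegative. They cannot both vanish, because $|\theta|,|\phi|<\pi/2$, and both are positive exactly on $\intr\Omega_\theta$. This proves the claims about $\alpha$ and $\beta=b/\alpha$ in the introduction. Multiplying the two identities gives $A=(1-\beta_1^2)/|\beta|^2$.

To compare with the definition in \cite{Viola16}, take $n=1$. The function $k_\zeta(y)=\exp(-e^{i\theta}y^2/2+\zeta y-e^{-i\theta}\zeta^2/4)$ generates the eigenfunctions of $Q_\theta$. As $a\pm e^{i\theta}=be^{\pm2t}$, the operator \eqref{eq_kernel}, with the appropriate sign of the square root, sends $k_\zeta$ to $e^{-t}k_{e^{-2t}\zeta}$. It therefore acts correctly on each eigenfunction.

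Finally, \eqref{eq_scaling} gives
\begin{equation}\label{eq_kappa}
	\|e^{-tQ_\theta}\|_{p\to q}=\kappa^n\|G_\beta\|_{p\to q},\qquad \kappa^2=\frac{|\beta|}{2\pi\alpha^{\delta}}.
\end{equation}
\end{example}

Let $\mu$ be the standard Gaussian measure on $\R^n$, with density $\rho$. For $\Re Z>0$ and $z^2=1-1/Z$, the Mehler transform is
\[
	M_zf(x)=\left(\frac Z{2\pi}\right)^{n/2}\int e^{-\frac Z2(y-zx)\cdot(y-zx)}f(y)\,dy,
\]
where the dot product is bilinear. If $\Re Z>1/p$, then for each $x$ the integral is a continuous functional of $f\in L^p(\mu)$. A Gaussian integration gives
\begin{equation}\label{eq_generating}
	M_z\,e^{\zeta\cdot y-\zeta\cdot\zeta/2}=e^{z\zeta\cdot x-z^2\zeta\cdot\zeta/2},\qquad\zeta\in\C^n,
\end{equation}
so $M_z$ multiplies Hermite polynomials of degree $k$ by $z^k$.

We rely on the following result. It goes back to Weissler \cite{Weissler}, for most exponents, and to Epperson \cite{Epperson}. Complete proofs are due to Lieb \cite{Lieb} and Janson \cite{Janson}; see \cite{HI} for the history. The passage from $n=1$ to any $n$ is Minkowski's inequality, as in \cite{Beckner}.

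\begin{theorem}[Complex hypercontractivity]\label{thm_hyper}
Let $1<p\le q<\infty$. Then $\|M_zf\|_{L^q(\mu)}\le\|f\|_{L^p(\mu)}$ for all polynomials $f$ if and only if
\begin{equation}\label{eq_Weissler}
	(q-1)(\Re z\zeta)^2+(\Im z\zeta)^2\le(p-1)(\Re\zeta)^2+(\Im\zeta)^2,\qquad\forall\zeta\in\C.
\end{equation}
\end{theorem}

\begin{lemma}\label{lem_extension}
Let $1\le p,q\le\infty$ and $\Re Z>1/p$. Suppose that, for some finite $r\in[1,p]$, we have $\|M_zf\|_{L^q(\mu)}\le\|f\|_{L^r(\mu)}$ for all polynomials. Then $M_z:L^p(\mu)\to L^q(\mu)$ has norm one.
\end{lemma}

\begin{proof}
Choose a finite $p_1\in[r,p]$ with $1/p_1<\Re Z$, and approximate $f\in L^p(\mu)$ by polynomials in $L^{p_1}(\mu)$. Their images converge pointwise to $M_zf$. Fatou's lemma gives $\|M_zf\|_{L^q(\mu)}\le\|f\|_{L^r(\mu)}\le\|f\|_{L^p(\mu)}$, and $M_z1=1$.
\end{proof}

Call a solution of \eqref{eq_Z} \emph{admissible} if $s>\max(u,v)$. To an admissible solution we attach
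\[
	z=\frac{\beta\sqrt{(s-u)(s-v)}}Z,\qquad f_Z(y)=\exp\left(-\frac12\left(\frac Z{s-u}-1\right)|y|^2\right),
\]
noting that $z^2=1-1/Z$. We also put
\[
	g(Z)=\left((2\pi)^{1+\delta}\,|Z|^{-1}(s-u)^{1-u}(s-v)^{1-v}\right)^{1/2},
\]
so that $\Gamma=\kappa g(Z)$ for the solution of largest real part.

\begin{proposition}\label{prop_reduction}
If $Z$ is admissible, then
\[
	\|G_\beta\|_{p\to q}=g(Z)^n\,\|M_z\|_{L^p(\mu)\to L^q(\mu)},\qquad \|G_\beta f_Z\|_q=g(Z)^n\|f_Z\|_p.
\]
\end{proposition}

\begin{proof}
Multiplication by $\rho^{1/p}$ is an isometry of $L^p(\mu)$ onto $L^p(\R^n)$. Since $Zz^2=Z-1$, the kernel of $\rho^{1/q}M_z\rho^{-1/p}$ is
\[
	\left(\frac Z{(2\pi)^{1+\delta}}\right)^{n/2}\exp\left(-\frac{Z-v}2|x|^2-\frac{Z-u}2|y|^2+Zz\,x\cdot y\right).
\]
The exponential equals
\[
	e^{-\frac i2(\Im Z)(|x|^2+|y|^2)}\,G_\beta(\sqrt{s-v}\,x,\sqrt{s-u}\,y),
\]
and \eqref{eq_scaling} gives the first identity. These transformations carry the constant function to a multiple of $f_Z$, so the second identity follows from $M_z1=1$.
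\end{proof}

\begin{corollary}\label{cor_p_le_q}
Let $1<p\le q<\infty$ and $|\beta_1|\le1$, and let $Z$ be admissible. Then $M_z:L^p(\mu)\to L^q(\mu)$ has norm one, and $\|G_\beta\|_{p\to q}=g(Z)^n$ is attained on $f_Z$.
\end{corollary}

\begin{proof}
Since $G_\beta$ is bounded, so is $M_z$. For $\zeta\in\C$,
\[
	\log\|e^{\zeta y_1-\zeta^2/2}\|_{L^p(\mu)}=\tfrac12\left((p-1)(\Re\zeta)^2+(\Im\zeta)^2\right).
\]
By \eqref{eq_generating}, the left side of \eqref{eq_Weissler} exceeds the right side by at most a constant. By homogeneity, \eqref{eq_Weissler} holds. Now apply theorem \ref{thm_hyper}, lemma \ref{lem_extension}, and proposition \ref{prop_reduction}.
\end{proof}

The last tool is the action of $G_\beta$ on Gaussians in dimension one. For $\Re\gamma>0$ and $\omega=1+\gamma$,
\[
	G_\beta e^{-\gamma y^2/2}=(2\pi/\omega)^{1/2}e^{-(1-\beta^2/\omega)x^2/2}.
\]
Hence $R(\gamma)=\|G_\beta e^{-\gamma y^2/2}\|_q/\|e^{-\gamma y^2/2}\|_p$ satisfies
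\begin{equation}\label{eq_R}
	R(\gamma)^2=c_{p,q}\,\frac{(\Re\gamma)^u}{|\omega|\,h^{1-v}},\qquad h=1-\Re\frac{\beta^2}\omega\ge1-\frac{\beta_1^2}{\Re\omega}>0.
\end{equation}
The inequality for $h$ comes from $\beta_1^2-\Re\omega\,\Re(\beta^2/\omega)=|\omega|^2(\Im(\beta/\omega))^2$.

\begin{lemma}\label{lem_gaussians}
Let $n=1$ and $|\beta_1|\le1$.
\begin{enumerate}
\item[(i)] If $1<p,q<\infty$ and $\gamma$ is a critical point of $R$, then $e^{-\gamma y^2/2}=f_Z$ for some admissible $Z$.
\item[(ii)] If $\beta_1\neq0$, $0<\tau\le1$, and $\tau\ge1-\beta_1^2$, then
\[
	\sup R^2\ge c'_{p,q}\,\tau^{-\delta}\,|\beta_1|/|\beta|,
\]
where $c'_{p,q}>0$ depends only on $p$ and $q$.
\end{enumerate}
\end{lemma}

\begin{proof}
The equation $\partial_\omega\log R=0$ reads
\[
	-\frac1\omega+\frac u{\Re\gamma}-\frac{(1-v)\beta^2}{h\omega^2}=0.
\]
With $Z=u\omega/\Re\gamma$, this says $Z-1=(1-v)\beta^2/(h\omega)$. Taking real parts of these two identities gives $s-u=u/\Re\gamma$ and $s-v=(1-v)/h$, both positive. Multiplying the two identities gives \eqref{eq_Z}. Since $\omega=Z/(s-u)$, we have (i).

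For (ii), take $\omega=(1+\tau)\beta/\beta_1$ in \eqref{eq_R}. Then $\Re\gamma=\tau$, $|\omega|\le2|\beta|/|\beta_1|$, and $h=1-\beta_1^2/(1+\tau)\le2\tau$.
\end{proof}

\section{The non-self-adjoint harmonic oscillator}\label{sec_NSAHO}

When $q<p$, equation \eqref{eq_Z} may have several admissible solutions. The important fact is that one solution always lies in the half-plane $\Re Z\ge1/2$, where $|z|\le1$. The real parts of the solutions in this half-plane are the zeros of the continuous function
\[
	F(s)=s-\frac12-\Re\sqrt{\frac14+\beta^2(s-u)(s-v)},
\]
where the square root is taken with nonnegative real part.

\begin{lemma}\label{lem_root}
Let $|\beta_1|<1$. Then $F(s)\to+\infty$ as $s\to+\infty$, and \eqref{eq_Z} has a solution $Z$ of largest real part, unique up to conjugation, with $s\ge1/2$. If $\max(u,v)<1$, this solution is admissible. If $\max(u,v)=1$, it is $Z=1$.
\end{lemma}

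\begin{proof}
The function $c\mapsto(\Re\sqrt c)^2=(|c|+\Re c)/2$ is subadditive. So for $s\ge\max(u,v)$,
\begin{equation}\label{eq_subadd}
	F(s)\ge s-\frac12-\sqrt{\frac14+\beta_1^2(s-u)(s-v)},
\end{equation}
which tends to $+\infty$. Since $F(1/2)\le0$, there is a largest zero $s\ge1/2$. The right side of \eqref{eq_Z} then determines $Z$ up to $Z\mapsto1-Z$. This changes the real part unless $s=1/2$, in which case it is conjugation.

Next, $F(\max(u,v))=\max(u,v)-1$. If this is negative, then $s>\max(u,v)$. If it is zero, then $Z=1$ is a solution. In that case $(s-u)(s-v)\le s(s-1)$ for $s>1$, so \eqref{eq_subadd} shows that $F>0$ on $(1,\infty)$.
\end{proof}

We prove theorem \ref{thm_norm} through the following statement about $G_\beta$.

\begin{proposition}\label{prop_G}
Let $|\beta_1|<1$, and let $Z$ be as in lemma \ref{lem_root}. If $p\le q$ or $q\le2\le p$, then $\|G_\beta\|_{p\to q}=g(Z)^n$. If also $p>1$ and $q<\infty$, the norm is attained on $f_Z$.
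\end{proposition}

\begin{proof}
The case $1<p\le q<\infty$ is corollary \ref{cor_p_le_q}. If $p=1$, then
\[
	\|G_\beta\|_{1\to q}=\sup_y\|G_\beta(\cdot,y)\|_q=(2\pi(1-v))^{n(1-v)/2}=g(1)^n,
\]
and $q=\infty$ follows by symmetry of the kernel.

Let $q\le2\le p$. Then $Z$ is admissible, and $|z|^2=|Z-1|/|Z|\le1$ because $s\ge1/2$. By orthogonality of the Hermite polynomials,
\[
	\|M_zf\|_{L^q(\mu)}\le\|M_zf\|_{L^2(\mu)}\le\|f\|_{L^2(\mu)}
\]
for every polynomial $f$. Lemma \ref{lem_extension} and proposition \ref{prop_reduction} finish the proof.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm_norm}]
For interior $t$, combine proposition \ref{prop_G} with \eqref{eq_kappa}. The maximizer is $e^{i(\Im a)|x|^2/2}f_Z(\sqrt\alpha\,x)$, with $a$ as in example \ref{ex_kernel}.

Otherwise $|\beta_1|=1$. If $q<p$, let $\tau\to0$ in lemma \ref{lem_gaussians}(ii) and take tensor products to see that $G_\beta$ is unbounded. If $p\le q$, then $G_\beta$ is bounded. For $0<\lambda<1$ and $\eps=\lambda^{-1}-1$,
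\[
	e^{-\eps|x|^2/2}G_\beta(x,y)e^{-\eps|y|^2/2}=G_{\lambda\beta}(\lambda^{-1/2}x,\lambda^{-1/2}y).
\]
These operators have norm at most $\|G_\beta\|_{p\to q}$. Applied to any $f\in L^p$, they converge pointwise to $G_\beta f$ as $\lambda\to1$. By Fatou's lemma and \eqref{eq_scaling}, $\|G_{\lambda\beta}\|_{p\to q}\to\|G_\beta\|_{p\to q}$.
\end{proof}

\begin{remark}\label{rem_L2}
Put $\sigma=s-1/2$ and $W=(s-u)(s-v)$. For $\sigma>0$, separating real and imaginary parts shows that \eqref{eq_Z} is equivalent to
\begin{equation}\label{eq_quartic}
	(\sigma^2-\beta_1^2W)(\sigma^2+\beta_2^2W)=\frac{\sigma^2}4,\qquad \Im Z=\frac{\beta_1\beta_2W}\sigma.
\end{equation}
The first equation is a quartic in $s$, and it is a quadratic in $\sigma^2$ when $p=q$. For $p=q=2$ we have $W=\sigma^2$, so
\[
	\frac1\sigma=2\sqrt{(1-\beta_1^2)(1+\beta_2^2)},\qquad\frac{|Z|}\sigma=\sqrt{1-\beta_1^2}+\sqrt{1+\beta_2^2}.
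\]
As $A=(1-\beta_1^2)/|\beta|^2$, we get $\Gamma^2=|\beta|\sigma/|Z|=(\sqrt A+\sqrt{1+A})^{-1}$, in agreement with \eqref{eq_Viola}.
\end{remark}

\section{Exponents on the same side of two}\label{sec_transition}

Throughout this section $2<q<p\le\infty$ and $|\beta_1|<1$. Thus $u<1/q<v<1$ and $\delta>0$. We let $Z$ be the solution from lemma \ref{lem_root} and set
\[
	s_*=\frac1q+\frac{\delta\beta_1^2}{1-\beta_1^2},\qquad\text{so that}\qquad s_*-\frac1q=\beta_1^2(s_*-u).
\]

\subsection{Factorization through $L^q$}

Suppose for now that $\beta_1\ne0$, and let $\tilde\beta=\beta/|\beta_1|$. We have $G_\beta(x,y)=H(x,y)w(y)$, where
\[
	H(x,y)=e^{-\frac12|x-\beta_1y|^2+i\beta_2x\cdot y}=G_{\tilde\beta}(x,|\beta_1|y),\qquad w(y)=e^{-\frac12(1-\beta_1^2)|y|^2}.
\]
Up to unimodular factors and a dilation, $H$ is the heat kernel at a complex time, whose norms were studied in \cite{Weissler,Epperson}. We need its $L^q$ norm together with a maximizer. Equation \eqref{eq_Z} for $\tilde\beta$ and the exponents $(q,q)$ is
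\begin{equation}\label{eq_Z0}
	Z_0(Z_0-1)=\tilde\beta^2\left(s_0-\frac1q\right)(s_0-v),\qquad s_0=\Re Z_0.
\end{equation}

\begin{lemma}\label{lem_heat}
Equation \eqref{eq_Z0} has a solution with $s_0>v$ if and only if $|\cos\psi|<m$. That solution is unique, and
\begin{equation}\label{eq_s0}
	s_0-\frac1q=\frac{m(mS+D)}{2D},\quad s_0-v=\frac{m(mS-D)}{2D},\quad|Z_0|=\frac{m(S+D)}{2D}.
\end{equation}
In this case $\|H\|_{q\to q}=\eta^n$, where
\[
	\eta^2=\frac{2\pi}{|\beta_1|^{2v}}\,\frac{(mS+D)^v(mS-D)^{1-v}}{S+D}.
\]
The norm is attained on a centered Gaussian $f_0$ for which $\rho_0=|f_0|^q$ is the normal density with covariance $\nu_0I$, $\nu_0=(s_0-1/q)/\beta_1^2$. For $n=1$, every centered Gaussian maximizer is a multiple of $f_0$.
\end{lemma}

\begin{proof}
Apply \eqref{eq_quartic} with $(\beta_1^2,\beta_2^2)$ replaced by $(1,\tan^2\psi)$ and with $W=\sigma^2-m^2/4$. The first equation becomes
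\[
	\sigma^2(m^2-\cos^2\psi)=m^4S^2/4.
\]
Since $0<m<1$, this has a positive solution exactly when $|\cos\psi|<m$, namely $\sigma=m^2S/(2D)$. This gives the first two formulas in \eqref{eq_s0}. We have $s_0>v$ because $m^2S^2-D^2=(1-m^2)\cos^2\psi>0$. The second equation in \eqref{eq_quartic} gives $|\Im Z_0|=(1-m^2)|\cos\psi|/(2D)$, whence
\[
	4D^2|Z_0|^2=(m^2S+D)^2+(1-m^2)^2\cos^2\psi=m^2(S+D)^2.
\]

Now use corollary \ref{cor_p_le_q} for $\tilde\beta$ and $(q,q)$, together with \eqref{eq_scaling}. This gives the norm of $H$, with $f_0$ a multiple of $f_{Z_0}(|\beta_1|y)$. The last assertion follows from lemma \ref{lem_gaussians}(i) and the uniqueness of $Z_0$.
\end{proof}

In particular, \eqref{eq_exceptional} says exactly that $\beta_1\neq0$, that $Z_0$ exists, and that $s_0<s_*$.

\begin{proposition}\label{prop_regular}
If \eqref{eq_exceptional} fails, then $\|G_\beta\|_{p\to q}=g(Z)^n$ for every $n$.
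\end{proposition}

\begin{proof}
We first show that $s\ge s_*$. This is clear if $s_*\le v$, so assume $s_*>v$; then $\beta_1\ne0$. Let $F_0$ be the function $F$ formed with $\tilde\beta$ and the exponents $(q,q)$. The identity $s_*-1/q=\beta_1^2(s_*-u)$ gives $F(s_*)=F_0(s_*)$, and $F_0(v)=v-1<0$. If $F_0(s_*)$ were positive, $F_0$ would vanish somewhere in $(v,s_*)$, and \eqref{eq_exceptional} would hold. So $F(s_*)\le0$, and the largest zero of $F$ is at least $s_*$.

Now let
\[
	\beta'=\beta\left(\frac{s-u}{s-1/q}\right)^{1/2}.
\]
The inequality $s\ge s_*$ is equivalent to $|\Re\beta'|\le1$. Moreover $Z$ is an admissible solution for $\beta'$ and the exponents $(q,q)$, with the same $z$. By corollary \ref{cor_p_le_q}, $M_z$ is a contraction on $L^q(\mu)$. It therefore has norm one from $L^p(\mu)\subset L^q(\mu)$ to $L^q(\mu)$, and proposition \ref{prop_reduction} applies.
\end{proof}

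For the rest of the section assume \eqref{eq_exceptional}. The function $w^{1/\delta}$ is proportional to the normal density $\rho_1$ with covariance $\nu_1I$, where $\nu_1=\delta/(1-\beta_1^2)$. The inequality $s_0<s_*$ means that
\[
	\nu_0<\nu_1.
\]
Since $\|w\|_{1/\delta}=(2\pi\nu_1)^{n\delta/2}$, H\"older's inequality gives
\begin{equation}\label{eq_upper}
	\|G_\beta f\|_q\le\eta^n\|wf\|_q\le\eta^n\|w\|_{1/\delta}\|f\|_p=(\Lambda/\kappa)^n\|f\|_p.
\end{equation}
By \eqref{eq_kappa}, this is the upper bound in \eqref{eq_two_sided}.

Take $n=1$ and $f=f_Z$ in \eqref{eq_upper}. By proposition \ref{prop_reduction}, $\Gamma\le\Lambda$. If $\Gamma=\Lambda$, both inequalities are equalities. Equality in the first makes $|wf_Z|^q$ proportional to $\rho_0$, by lemma \ref{lem_heat}. Equality in the second makes it proportional to $\rho_1$. (For $p=\infty$ the latter holds anyway, since $|f_Z|=1$.) As $\nu_0\ne\nu_1$, we conclude that $\Gamma<\Lambda$.

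\subsection{The lower bound}

The maximizer of $H$ is narrower than the profile required by H\"older's inequality. We fill that profile with disjoint pieces of translates of the maximizer.

\begin{proposition}\label{prop_lower}
If \eqref{eq_exceptional} holds, then $\|G_\beta\|_{p\to q}\ge c_q\,n^{-2}\eta^n\|w\|_{1/\delta}$.
\end{proposition}

\begin{proof}
For $a\in\R^n$, let
\[
	f_a(y)=e^{-i\beta_1\beta_2a\cdot y}f_0(y-a).
\]
A change of variables shows that $|Hf_a(x)|=|Hf_0(x-\beta_1a)|$, so $\|Hf_a\|_q=\eta^n$. Let $a$ be a centered normal random vector with covariance $(\nu_1-\nu_0)I$. Then
\begin{equation}\label{eq_mixture}
	\E|f_a(y)|^q=\E\rho_0(y-a)=\rho_1(y).
\end{equation}
For a random function $f$, write $[f]=(\E\|f\|_q^q)^{1/q}$. This is a norm, and $[Hf]\le\eta^n[f]$.

We begin by localizing to sets where the two densities are nearly constant. Under the law $\rho_j$, for $j=0,1$, the variable $\log\rho_j$ has variance $n/2$. Let $N=\lceil2^{1+q/2}\sqrt n\,\rceil$. By Chebyshev's inequality, there is an interval $I_j$ of length $N$ such that $T_j=\{\log\rho_j\in I_j\}$ satisfies $\int_{T_j^c}\rho_j\le2^{-q-1}$. With \eqref{eq_mixture}, this gives
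\[
	[f_a-1_{T_1\cap(a+T_0)}f_a]\le\tfrac12,\qquad\text{hence}\qquad[H(1_{T_1\cap(a+T_0)}f_a)]\ge\tfrac12\eta^n.
\]
Split each $I_j$ into $N$ intervals of length one, and put $\eps=1/(4N^2)$. By the triangle inequality, there are sets $E_0,E_1$ and numbers $r_0,r_1>0$, with $r_j\le\rho_j\le er_j$ on $E_j$, such that
\begin{equation}\label{eq_piece}
	\varphi_a=1_{E_1\cap(a+E_0)}f_a\qquad\text{satisfies}\qquad[H\varphi_a]\ge2\eps\eta^n.
\end{equation}

Next we pack copies of $\varphi_a$. For $y\in E_1$, \eqref{eq_mixture} gives
\[
	\mathbb P(y\in a+E_0)\le\rho_1(y)/r_0\le er_1/r_0.
\]
Let $J=\lceil\eps^qr_0/(er_1)\rceil$, take independent copies $a_1,\dots,a_J$ of $a$, and define
\[
	\chi_j=\varphi_{a_j}\prod_{k\ne j}(1-1_{a_k+E_0}).
\]
At each point, at most one of the $\chi_j$ is nonzero. By independence,
\[
	[\varphi_{a_j}-\chi_j]^q\le(J-1)\frac{er_1}{r_0}[\varphi_{a_j}]^q\le\eps^q.
\]
Together with \eqref{eq_piece}, this gives $[H\chi_j]\ge\eps\eta^n$.

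Let $\Psi=\sum_j\pm\chi_j$, with independent uniform signs. Because $q\ge2$, any complex numbers $c_j$ satisfy
\[
	\E\Big|\sum\pm c_j\Big|^q\ge\Big(\sum|c_j|^2\Big)^{q/2}\ge\sum|c_j|^q.
\]
Hence $[H\Psi]^q\ge J\eps^q\eta^{nq}$. We fix an outcome for which
\[
	\|H\Psi\|_q\ge J^{1/q}\eps\eta^n.
\]

It remains to estimate $f=\Psi/w$, for which $G_\beta f=H\Psi$. The $\chi_j$ live on disjoint sets, so
\[
	|\Psi|^q\le er_01_{E_1}\le\frac{er_0}{r_1}\rho_1\le e^2\eps^{-q}J\rho_1.
\]
Since $w=\|w\|_{1/\delta}\,\rho_1^\delta$ and $1/q-\delta=1/p$, we obtain
\[
	|f|\le\frac{e^{2/q}J^{1/q}}{\eps\|w\|_{1/\delta}}\,\rho_1^{1/p}.
\]
As $\|\rho_1^{1/p}\|_p=1$, also for $p=\infty$, it follows that
\[
	\|G_\beta\|_{p\to q}\ge e^{-2/q}\eps^2\eta^n\|w\|_{1/\delta}.
\]
Finally, $e^{-2/q}\eps^2=e^{-2/q}/(16N^4)\ge c_qn^{-2}$.
\end{proof}

This proves \eqref{eq_two_sided}. Since $\Lambda>\Gamma$, formula \eqref{eq_norm} fails at an exceptional time for all large $n$. Together with proposition \ref{prop_regular}, this completes the proof of theorem \ref{thm_transition}.

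\section{Extensions to general Gaussian kernels}\label{sec_general}

We now prove theorem \ref{thm_Lieb}, so $1<p,q<\infty$ in this section. Lieb's theorem \cite{Lieb} states that, for $p\le q$, the identity \eqref{eq_Lieb} holds for every nondegenerate Gaussian kernel. In dimension one, dilations and multiplications by imaginary Gaussians turn any such kernel into some $G_\beta$ with $|\beta_1|<1$. So proposition \ref{prop_G} gives \eqref{eq_Lieb} when $n=1$ and $q\le2\le p$. It remains to give counterexamples in the other cases.

Two reductions will be useful. First, only centered Gaussians matter in \eqref{eq_Lieb}. Indeed, multiplying a centered Gaussian $f$ by $e^{\ell\cdot y}$ adds a real quadratic form in $(\Re\ell,\Im\ell)$ to $\log(\|Kf\|_q/\|f\|_p)$. This form is nonpositive because $K$ is bounded.

Second, $Kf$ is Gaussian when $f$ is. So the supremum in \eqref{eq_Lieb} equals that of $|\int f_2Kf_1|/(\|f_1\|_p\|f_2\|_{q'})$ over pairs of Gaussians. Both sides of \eqref{eq_Lieb} are therefore unchanged when $K$ is transposed and $(p,q)$ is replaced by the conjugate exponents $(q',p')$. In dimension one it thus suffices to treat $2<q<p$.

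\begin{proposition}
Let $n=1$, $2<q<p<\infty$, and $|\tan\theta|>\pi/\log(q-1)$. Then \eqref{eq_Lieb} fails for $K=e^{-tQ_\theta}$ when $t>0$ is small enough.
\end{proposition}

\begin{proof}
We may replace $K$ by $G_\beta$, with $\beta=(1+i\tan\theta)/\cosh2t$. Suppose that \eqref{eq_Lieb} holds along a sequence $t\to0^+$.

For each such $t$, we have $h\ge1-\beta_1^2>0$ in \eqref{eq_R}. So $R(\gamma)\to0$ as $\Re\gamma\to0$ or $|\gamma|\to\infty$, and $R$ attains its supremum. By lemma \ref{lem_gaussians}(i) and proposition \ref{prop_reduction}, there is an admissible $Z$, not necessarily the largest, such that
\[
	\|G_\beta\|_{p\to q}=g(Z),\qquad\|M_z\|_{L^p(\mu)\to L^q(\mu)}=1.
\]
Lemma \ref{lem_gaussians}(ii) with $\tau=1-\beta_1^2$ shows that $g(Z)\to\infty$. Since $g(Z)^2\le(2\pi)^{1+\delta}s^\delta$, we have $s\to\infty$. Dividing \eqref{eq_Z} by $s^2$ then gives $Z/s\to1+i\tan\theta$.

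Changing the sign of $z$ composes $M_z$ with a reflection, so we may take $z$ to be the principal square root of $1-1/Z$. Choose positive integers $k$ with $k/s\to\pi/|\sin\theta\cos\theta|$. Then
\begin{equation}\label{eq_zk}
	z^k=\exp\left(\frac k2\log\left(1-\frac1Z\right)\right)\longrightarrow\pm i\exp\left(-\frac\pi{2|\tan\theta|}\right).
\end{equation}

Let $P_k$ be the real Hermite polynomial of degree $k$, normalized in $L^2(\mu)$. For fixed $k$, $r>2$, and $\zeta\in\C$, Taylor's formula and dominated convergence give, as $\eps\to0$,
\[
	\|1+\eps\zeta P_k\|_{L^r(\mu)}=1+\frac{\eps^2}2\left((r-1)(\Re\zeta)^2+(\Im\zeta)^2\right)+o(\eps^2).
\]
The contraction $M_z$ sends $1+i\eps P_k$ to $1+i\eps z^kP_k$, so $(q-1)(\Im z^k)^2\le1$. Passing to the limit with \eqref{eq_zk} gives $(q-1)e^{-\pi/|\tan\theta|}\le1$, contrary to our assumption.
\end{proof}

In higher dimensions the failure occurs for every $q<p$, and it cannot be repaired by a constant factor. The example is a damped form of Bargmann's reproducing kernel \cite{Bargmann}, tested on a lattice of coherent states as is customary in the theory of Fock spaces.

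\begin{proposition}
Let $n\ge2$ and $1<q<p<\infty$. There are nondegenerate Gaussian kernels $K_\eps$, $0<\eps<1$, and constants $c,C>0$ independent of $\eps$, such that
\[
	\|K_\eps\|_{p\to q}\ge c\,\eps^{-\delta},\qquad\sup_{f\text{ Gaussian}}\frac{\|K_\eps f\|_q}{\|f\|_p}\le C\eps^{-\delta/2}.
\]
\end{proposition}

\begin{proof}
First let $n=2$. Identify $\R^2$ with $\C$ and put
\[
	\Pi(x,y)=e^{-\frac12|x|^2-\frac12|y|^2+x\bar y},\qquad K_\eps(x,y)=e^{-\eps|x|^2}\Pi(x,y).
\]
Since $|\Pi(x,y)|=e^{-|x-y|^2/2}$, the kernel $K_\eps$ is nondegenerate and $\|\Pi\|_{p\to p}\le2\pi$.

Let $f$ be a centered Gaussian. Then $|\Pi f(x)|$ is a positive multiple of $e^{-x\cdot Bx/2}$ for a real symmetric matrix $B$, which is positive definite because $\Pi f\in L^p$. The function $e^{|x|^2/2}\Pi f(x)$ is holomorphic and has no zeros. The logarithm of its modulus is therefore harmonic, which means that $\operatorname{tr}B=2$. So one of the eigenvalues $b_1,b_2$ of $B$ is at least $1$, and
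\[
	\frac{\|K_\eps f\|_q}{\|\Pi f\|_p}=C\prod_{j=1}^2\frac{b_j^{1/(2p)}}{(b_j+2\eps)^{1/(2q)}}\le C\prod_{j=1}^2(b_j+2\eps)^{-\delta/2}\le C\eps^{-\delta/2}.
\]
This proves the bound on Gaussians.

For the lower bound, let $L=\{a\in4\mathbb Z^2:|a|\le\eps^{-1/2}\}$, whose cardinality is comparable to $\eps^{-1}$. Put
\[
	f=\sum_{a\in L}\Pi(\cdot,a).
\]
Then $\|f\|_\infty\le C$ and $\|f\|_1\le C\eps^{-1}$, so $\|f\|_p\le C\eps^{-1/p}$. The reproducing identity $\int\Pi(x,y)\Pi(y,a)\,dy=\pi\Pi(x,a)$ gives $\Pi f=\pi f$. On the unit disc about any point of $L$, we have $e^{-\eps|x|^2}\ge e^{-4}$ and
\[
	|f(x)|\ge e^{-1/2}-\sum_{a\in4\mathbb Z^2\backslash\{0\}}e^{-(|a|-1)^2/2}\ge\frac12.
\]
These discs are disjoint, so $\|K_\eps f\|_q\ge c\,\eps^{-1/q}$.

For $n>2$, use the kernel $K_\eps(x,y)e^{-|x'|^2-|y'|^2}$ with $x',y'\in\R^{n-2}$. The lower bound follows by testing on $f(y)e^{-|y'|^2}$. For the upper bound, integration against $e^{-|y'|^2}\,dy'$ sends Gaussians to Gaussians and is bounded from $L^p(\R^n)$ to $L^p(\R^2)$.
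\end{proof}

This completes the proof of theorem \ref{thm_Lieb}.

\begin{remark}
The kernel $K_\eps$ on $\R^2$ is not a tensor product of one-dimensional kernels. It shows that the validity of \eqref{eq_norm} in every dimension for $q\le2\le p$ depends on the structure of $Q_\theta$: in that range, the norm of a general Gaussian kernel cannot be found by optimizing over Gaussians.
\end{remark}

\end{document}
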